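\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\SU{{\rm SU}}
\newcommand\Sp{{\rm Sp}}
\newcommand\SO{{\rm SO}}
\newcommand\GL{{\rm GL}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\HP{{\mathbb{HP}}}
\newcommand\cI{\mathscr{I}}
\newcommand\cG{\mathscr{G}}
\newcommand\cH{\mathscr{H}}
\newcommand\cS{\mathscr{S}}
\newcommand\w{\omega}
\newcommand\wt{\widetilde}
\newcommand\bn{\overline\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Nearly quaternionic structures on Wolf spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
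Every Wolf space of dimension $4n\ge8$ is shown to carry explicit
$\Sp(n)\Sp(1)$-structures whose 2-forms generate a differential ideal, but which are not locally conformally quaternionic K\"ahler. We then find all such structures near any compact quaternionic K\"ahler manifold. There are none if the scalar curvature is non-positive. If it is positive, they correspond, modulo automorphisms, to the small non-zero real holomorphic sections of the square of the contact line bundle on the twistor space.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a connected manifold of dimension $4n\ge8$. An almost quaternionic Hermitian (AQH) structure on $M$ consists of a Riemannian metric $g$ and a bundle $\cI$ of endomorphisms, locally spanned by orthogonal almost complex structures with $I_1I_2=I_3=-I_2I_1$. The 2-forms $\w_i=g(I_i\cdot,\cdot)$ span a bundle $\cG$ and define a global 4-form $\Omega=\sum\w_i\wedge\w_i$. The structure is quaternionic K\"ahler when its intrinsic torsion $\xi$ vanishes. Swann \cite{Swann} proved that $d\Omega=0$ suffices for this if $n>2$, and that it suffices for $n=2$ if in addition
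\begin{equation}\label{ideal}
d\w_i=\sum_{j=1}^3\beta_i^j\wedge\w_j
\end{equation}
for some 1-forms $\beta_i^j$.

In any dimension, we call an AQH structure \emph{ideal} if it satisfies \eqref{ideal}, and \emph{nearly quaternionic} if moreover $\tr\beta=0$. The first condition is conformally invariant. An ideal structure is \emph{strict} if it is not locally conformally quaternionic K\"ahler. By Swann's theorem, a strict structure has $d\Omega\ne0$.

Both halves of Swann's criterion are needed in dimension 8. Salamon \cite{Sal01} gave a compact example with $\Omega$ closed but not parallel, and Conti, Madsen \& Salamon \cite{CMS} found others by perturbing the Wolf space $G_2/\SO(4)$. For the other half, there is the following result.

\begin{theorem}[Maci\'a \cite{Macia}]\label{su3}
The group $\SU(3)$ has a strict nearly quaternionic structure that is invariant under left translations and under right translations by $\SO(3)$.
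\end{theorem}

\noindent This example was studied further by Chiossi \& Maci\'a \cite{CM}. We know of no essentially different strict example in the literature, in any dimension.

We shall show that compact strict examples exist in every dimension $4n\ge8$, and that they have moduli. Each Killing field on a Wolf space gives a family of them in closed form (Theorem~\ref{explicit}). Our main result, Theorem~\ref{main}, classifies all ideal structures near an arbitrary compact quaternionic K\"ahler manifold. In non-positive scalar curvature none is strict. In positive scalar curvature their local moduli space is $\cH/G$, where $\cH$ is the real part of $H^0(Z,L^2)$, $L$ is the contact line bundle of the twistor space $Z$, and $G$ is the automorphism group. For example, $\HP^2$ has 105 moduli. By contrast, compact quaternionic K\"ahler structures of non-zero scalar curvature are themselves rigid \cite{LeBrun,Horan}.

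The closest precedent for the classification is due to Duchemin \cite{Duchemin}. He showed that the $\Sp(1)$-invariant integrable quaternionic contact structures near the standard one on $S^7$ are parametrised by a 35-dimensional ball modulo $\Sp(2)$. This is the counterpart of our result for $\HP^1$; the link is explained in the final remarks.

Section~2 attaches a connection to any AQH structure, and Section~3 studies its curvature in the ideal case. The explicit examples occupy Section~4. In Section~5 we solve a deformation problem for $\SO(3)$-connections, and in Section~6 we deduce the classification.

\section{Intrinsic torsion and a connection}

We work in the $E$-$H$ formalism \cite{Sal82}, and suppress tensor signs and complexifications. Thus $T^*=EH$, $\cG\simeq S^2H$, and $E\otimes\Lambda^2_0E=E\oplus K\oplus\Lambda^3_0E$, where $\Lambda^3_0E=0$ if $n=2$. One has \cite{Swann,CS}
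\begin{gather*}
\Lambda^2=\cG\oplus\Lambda^2_0E\,S^2H\oplus S^2E,\qquad
\Lambda^3=(E\oplus\Lambda^3_0E)S^3H\oplus(E\oplus K)H,\\
\xi\in(E\oplus K\oplus\Lambda^3_0E)(S^3H\oplus H).
\end{gather*}
We shall use repeatedly that $\xi$ has no component involving $S^5H$. The decomposition
\begin{equation}\label{dec}
\Lambda^2\otimes\cG=S^2E\,S^2H\oplus(\R\oplus\Lambda^2_0E)(S^4H\oplus S^2H\oplus\R)
\end{equation}
is multiplicity free. We write $N=\Lambda^2_0E\,S^4H$.

\begin{lemma}\label{alg}
{\rm(1)} The wedge map $T^*\otimes\cG\to\Lambda^3$ is injective. Its image does not contain $T^*\wedge\Lambda^2_0E\,S^2H$.

{\rm(2)} The kernel of the wedge map $\Lambda^2\otimes\cG\to\Lambda^4$ is $\Lambda^2\cG$ if $n>2$, and $\Lambda^2\cG\oplus N$ if $n=2$.
\end{lemma}

\begin{proof}
Split $T$ into orthogonal quaternionic lines $T_a$, so that $\w_i=\sum_a\w_{i,a}$ and $\w_{i,a}\wedge\w_{j,a}=2\delta_{ij}\vol_a$. The forms $\phi_i=\w_{i,1}-\w_{i,2}$ lie in $\Lambda^2_0E\,S^2H$.

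(1) The component of $\sum\alpha_i\wedge\w_i$ in $T_a^*\otimes\Lambda^2T_b^*$, $b\ne a$, determines each $\alpha_i|_{T_a}$. This gives injectivity. If $\sum\alpha_i\wedge\w_i=\alpha\wedge\phi_1$ with $\alpha\in T_1^*$, it also gives $\alpha_i|_{T_1}=-\delta_{i1}\alpha$. The component in $\Lambda^3T_1^*$ then forces $\alpha=0$.

(2) It suffices to test each summand of \eqref{dec}. An anti-self-dual form on $T_1$ has non-zero product with $\w_1$, and $\sum s_{ij}\w_i\wedge\w_j=0$ exactly when $s$ is skew. Finally, $\sum s_{ij}\phi_i\wedge\w_j$ equals
\[
2\tr(s)(\vol_1-\vol_2)+\sum(s_{ij}-s_{ji})\,\w_{i,1}\wedge\w_{j,2}
+\sum_{a>2}\sum s_{ij}\phi_i\wedge\w_{j,a}.
\]
For $s\ne0$, this vanishes exactly when $n=2$ and $s$ is symmetric and trace-free.
\end{proof}

The bundle $\cG$ determines $\cI$ and the conformal class of $g$, because the endomorphisms $\w_i^{-1}\w_j$ span $\R\oplus\cI$. Put $V=\cG^*$. Let $v_i$ be the basis dual to $\w_i$, and $q$ the metric on $V$ making it orthonormal. Then $\w=\sum\w_i\otimes v_i$ is a conformally invariant $V$-valued 2-form. By Lemma~\ref{alg}, there is a unique connection $\nabla$ on $V$ for which
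\[
\tau:=d^\nabla\w\ \in\ (KH\oplus\Lambda^3_0E\,S^3H)\otimes V .
\]
The structure is ideal exactly when $\tau=0$. In that case $\nabla v_j=-\sum_i\beta_i^j\otimes v_i$, so $\nabla$ is dual to the connection of \cite[\S3]{Macia}, and it is conformally invariant.

Let $\bn$ be the minimal $\Sp(n)\Sp(1)$-connection. The tensors $b=\nabla-\bn$ and $\tau$ are equivariant linear functions of $\xi$. Conversely, the $d\w_i$ determine $\xi$ \cite[\S4]{CS}, and the skew part of the connection matrix of $\nabla$ can be removed at any point by rotating the basis. Hence $\xi$ is determined by $\tau$ and $\nabla q$. By Schur's lemma, $\nabla q$ corresponds to the part of $\xi$ in $ES^3H\oplus EH$, with its trace corresponding to $EH$, and $\tau$ corresponds to the remaining part.

In particular, a structure is nearly quaternionic exactly when $\xi\in ES^3H$. Replacing $g$ by $e^fg$ adds $df\cdot\mathbf1$ to $\beta$, so an ideal structure is strict whenever the trace-free symmetric part of $\beta$ is somewhere non-zero.

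We write $x*y$ for any equivariant bilinear expression in $x$ and $y$. Let $R$ be the curvature of $\nabla$, and let $\pi_6$ be the projection of $\Lambda^2\otimes\End V$ onto its $S^6H$-isotypic part $\Lambda^2E\,S^6H$.

\begin{lemma}\label{six}
Every AQH structure satisfies $\pi_6R=\xi*\tau$.
\end{lemma}

\begin{proof}
We have $R=\overline R+\operatorname{Alt}\bn b+\xi*\xi$, where $\overline R\in\Lambda^2\otimes S^2H$ is the curvature of $\bn$ on $V$. Neither $\overline R$ nor $\bn\xi$ involves $S^6H$, so $\pi_6R$ is a quadratic function of $\xi$. It vanishes when $\tau=0$, since $S^6H$ occurs in $S^2(ES^3H\oplus EH)$ only in the summand $S^2E\,S^6H$.
\end{proof}

\section{Curvature and the ideal condition}

For an ideal structure, $d^\nabla\w=0$ implies $R\wedge\w=0$. Lemma~\ref{alg} therefore gives
\begin{equation}\label{R}
R=[\w,\,\cdot\,]+W,\qquad [\ ,\ ]\in\Lambda^2V^*\otimes V,\quad W\in V\otimes N,
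\end{equation}
where $W=0$ if $n>2$.

\begin{proposition}\label{curv}
{\rm(1)} If $W=0$, then $[\ ,\ ]$ is a $\nabla$-parallel Lie bracket on $V$.

{\rm(2)} If $\tr R=0$, then $\bn W=\xi*W$ and $\bn R=\xi*R$.
\end{proposition}

\begin{proof}
The Bianchi identity reads
\begin{equation}\label{bianchi}
(\nabla[\ ,\ ])(\w,\,\cdot\,)+\operatorname{Alt}\bn W=\xi*W .
\end{equation}
If $W=0$, the bracket is parallel by Lemma~\ref{alg}(1). Then $R=[\w,\,\cdot\,]$ acts by derivations, which is the Jacobi identity since the values of $\w$ span $V$. This proves (1), and also (2) for $n>2$.

Let $n=2$. In $V\otimes N=\Lambda^2_0E(S^6H\oplus S^4H\oplus S^2H)$, the first component of $W$ vanishes by Lemma~\ref{six} and the third because $\tr R=0$. So $\bn W\in(K\oplus E)\otimes U$, where
\[
U=H\otimes S^4H\ \subset\ V\otimes(H\otimes S^4H)=V\otimes(S^5H\oplus S^3H).
\]

Regard \eqref{bianchi} as an equation in $V\otimes(\Lambda^3\otimes\cG)$, and decompose only the second factor. There the first term has types $ES^3H$ and $EH$, as it comes from $T^*\otimes\Lambda^2\cG$. The map
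\[
\operatorname{Alt}\colon T^*\otimes N=(K\oplus E)(S^5H\oplus S^3H)\longrightarrow\Lambda^3\otimes\cG
\]
is injective on $ES^5H$, because $E\wedge\Lambda^2_0E\ne0$. It is also injective on $KS^3H$. Indeed, by Lemma~\ref{alg}(1) its component in $KH\otimes\cG$ is a non-zero multiple of the projection to $K$ tensored with the contraction $H\otimes S^4H\to S^3H$. Thus the components of $\bn W$ in $V\otimes ES^5H$ and $V\otimes KS^3H$ are of the form $\xi*W$.

To obtain $\bn W=\xi*W$, it remains to see that $U$ projects injectively to both $V\otimes S^5H$ and $V\otimes S^3H$. Represent $U$ by polynomials that are linear in $z\in\C^2$ and quartic in $x\in\C^2$. Its inclusion is given by the operator $(y_0x_1-y_1x_0)\,y\cdot\partial_x$, where $V$ consists of the quadratics in $y$. At $y=(1,0)$, the highest weight vectors $z_0x_0^4$ and $(z_0x_1-z_1x_0)x_0^3$ are sent to
\[
4z_0x_0^3x_1\qquad\hbox{and}\qquad 3z_0x_0^2x_1^2-4z_1x_0^3x_1 .
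\]
The two projections consist in setting $z=x$ and in applying $\partial_{z_0}\partial_{x_1}-\partial_{z_1}\partial_{x_0}$. Neither annihilates either polynomial, as required.

Now \eqref{bianchi} and Lemma~\ref{alg}(1) give $\nabla[\ ,\ ]=\xi*W$, and $\bn R=\xi*R$ follows.
\end{proof}

On a quaternionic K\"ahler manifold of scalar curvature $s$, the connection $\nabla$ is the Levi-Civita connection, and
\begin{equation}\label{qk}
R=-\nu\,\w\times\cdot\,,\qquad \nu=\frac{s}{4n(n+2)},
\end{equation}
where $v_1\times v_2=v_3$. If $s\ne0$, the holonomy algebra contains $\cI\simeq\mathfrak{sp}(1)$ as an ideal \cite{Sal82}.

\section{An explicit family}

Let $M$ be quaternionic K\"ahler with $\nu=1$, and let $Y\ne0$ be a Killing field preserving $\cI$. Its moment map \cite{GL} is the section $\mu$ of $V$ satisfying $\nabla\mu=\eta$, where $\eta_i=\iota_Y\w_i$. Put $\eta_0=g(Y,\cdot)$. In this section $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

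The following construction rescales the metric along the quaternionic span of $Y$. That idea is familiar from the elementary deformations of hyperk\"ahler metrics used by Maci\'a \& Swann \cite{MS}.

\begin{theorem}\label{explicit}
For each $t>0$, set $f=t/(1+t|\mu|^2)$. The 2-forms
\[
(1+t|\mu|^2)^{-1/3}\,\bigl(\w_i+f\,\eta_j\wedge\eta_k\bigr)
\]
define a strict nearly quaternionic structure on $M$. In particular, every Wolf space of dimension at least $8$ carries such structures.
\end{theorem}

\begin{proof}
Put $\wt\w_i=\w_i+f\eta_j\wedge\eta_k$ and $w=1+f|Y|^2$. On the quaternionic line of $Y$ we have $|Y|^2\w_i=\eta_0\wedge\eta_i+\eta_j\wedge\eta_k$. So $\wt\w_i$ is obtained by substituting $w^{-1/2}\eta_0$ for $\eta_0$ and $w^{1/2}\eta_i$ for $\eta_i$. The $\wt\w_i$ are therefore the 2-forms of an AQH structure, with the smooth metric
\[
g+f\bigl(\eta_1^2+\eta_2^2+\eta_3^2-w^{-1}\eta_0^2\bigr).
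\]

Let $\lambda=\sum_l\mu_l\eta_l=\frac12d|\mu|^2$, so that $df=-2f^2\lambda$. Keeping $\nabla$ for the Levi-Civita connection, \eqref{qk} gives $d^\nabla\eta_i=\mu_j\w_k-\mu_k\w_j$. Hence
\[
d^\nabla(\eta_j\wedge\eta_k)=\lambda\wedge\w_i-\mu_i\sum_l\eta_l\wedge\w_l .
\]
Since $\lambda\wedge\eta_j\wedge\eta_k=\mu_i\,\eta_1\wedge\eta_2\wedge\eta_3$, we find
\begin{align*}
d^\nabla\wt\w_i&=f\Bigl(\lambda\wedge\w_i-\mu_i\sum_l\eta_l\wedge\w_l\Bigr)-2f^2\mu_i\,\eta_1\wedge\eta_2\wedge\eta_3\\
&=f\Bigl(\lambda\wedge\wt\w_i-\mu_i\sum_l\eta_l\wedge\wt\w_l\Bigr).
\end{align*}
Thus \eqref{ideal} holds, and $\beta_i^l=f(\delta_{il}\lambda-\mu_i\eta_l)$ up to a skew matrix. The trace is $2f\lambda=d\log(1+t|\mu|^2)$, and the stated conformal factor removes it.

Because $\nabla\mu=\eta$, there is a point at which $Y$ and $\mu$ are both non-zero. Choosing the basis there so that $\mu_2=\mu_3=0$, we get $\beta_1^2+\beta_2^1=-f\mu_1\eta_2\ne0$. So the structure is strict.
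\end{proof}

\section{Quaternionic connections}

From now on, $\{M,g_0,\cI_0\}$ is a compact quaternionic K\"ahler manifold. We mark its tensors with a $0$, write $d_0$ for its covariant exterior derivative, and write $\|\cdot\|_l$ for Sobolev norms, with $\|\cdot\|=\|\cdot\|_0$. Closeness refers to the $C^\infty$ topology. The bundles of a nearby structure are identified with those of the given one by automorphisms close to the identity. The letter $\epsilon$ denotes constants that tend to $0$ as the neighbourhood shrinks.

For $m\ge1$, let $C^p_m=\Lambda^pE\,S^{p+2m}H$ be the part of $\Lambda^p\otimes S^{2m}H$ of highest $\Sp(1)$-weight. Following $d_0$ by projection gives Salamon's complexes $(\Gamma(C^\bullet_m),D)$ \cite{Sal86,Baston}. They are elliptic. Indeed, a non-zero real covector has the form $e_0h_0+e_1h_1$ with both pairs independent, and multiplication by it in $\Lambda E\otimes SH$ gives a Koszul complex. Define
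\[
\cH=\ker\bigl(D\colon\Gamma(C^0_2)\to\Gamma(C^1_2)\bigr),\qquad C^0_2=S^4H=S^2_0V_0 .
\]

For the rest of this section we suppose that $\nu=1$. The twistor space $Z$ is then a Fano manifold whose canonical bundle is $L^{-n-1}$ \cite{Sal82}. Sections of $C^p_m$ are the horizontal $L^m$-valued $(0,p)$-forms on $Z$ that are holomorphic on the fibres, and $D$ corresponds to $\bar\partial$. Since $H^1(\mathbb{CP}^1,\mathcal O(p+2m))=0$, the complex computes $H^p(Z,L^m)$. This is the Penrose transform \cite{Baston}. Hence $\cH$ is a real form of $H^0(Z,L^2)$, and by Kodaira vanishing \emph{the complexes are exact in positive degree}.

Multiplication by the symplectic form $\varpi$ of $E$ is a map $C^p_2\to C^{p+2}_1$ that commutes with $D$ and is injective for $p=0,1$. We have
\[
C^2_1=\varpi C^0_2\oplus N,\qquad C^3_1=\varpi C^1_2\oplus\Lambda^3_0E\,S^5H .
\]
For $a\in\Gamma(C^1_1)$ and $e\in\Gamma(N)$, use these splittings to write
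\[
Da=\varpi\psi(a)+P_0a,\qquad De=\varpi y(e)+P_1e,\qquad P_2e=Dy(e).
\]

\begin{lemma}\label{lin}
The map $a\mapsto\psi(a)$ induces an isomorphism $\ker P_0/\operatorname{im}D\to\cH$, and $\operatorname{im}P_0=\ker P_1\cap\ker P_2$. The same statements hold for the symbols, with $0$ in place of $\cH$.
\end{lemma}

\begin{proof}
If $Da=\varpi\psi$, then $\varpi D\psi=0$, so $\psi\in\cH$. By exactness, every element of $\cH$ arises in this way, and $\psi=0$ only when $a\in\operatorname{im}D$.

If $e=P_0a$, then $De=-\varpi D\psi(a)$, so $P_1e=0$ and $P_2e=0$. Conversely, these two equations give $y(e)=D\psi$ for some $\psi$. Then $e-\varpi\psi$ is closed and hence equal to some $Da$, so $e=P_0a$. The argument for symbols is identical.
\end{proof}

The system $(P_0^*,P_1,P_2)$ thus has injective symbol and trivial kernel, whence
\begin{equation}\label{est}
\|e\|_2\le C\bigl(\|P_0^*e\|_1+\|P_1e\|_1+\|P_2e\|\bigr).
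\end{equation}

Reverse the orientation of $V_0$, and identify $\mathfrak{so}(V_0)$ with $V_0$ by the cross product. The Levi-Civita connection $A_0$ on $V_0$ then has curvature $\w^0$. Call an $\SO(3)$-connection $A$ on $V_0$ \emph{quaternionic} if the components of its curvature $F_A$ span the bundle $\cG$ of an AQH structure. Near $\w^0$, this says that $F_A$ lies pointwise in the orbit of $\w^0$ under $\GL(T)\times\GL(V_0)$.

The normal space of this orbit at $\w^0$ is $N$. To see this, note that the stabiliser of $\w^0$ in $\mathfrak{gl}(T)=(S^2E\oplus\Lambda^2_0E\oplus\R)(S^2H\oplus\R)$ is $S^2E$, that $\mathfrak{gl}(V_0)$ contributes the summand $S^4H$, and compare with \eqref{dec}. So for \emph{any} connection $A$ near $A_0$ we can write uniquely
\[
F_A=\w_A+e(A),
\]
with $\w_A$ in the orbit and close to $\w^0$, and with $e(A)\in\Gamma(N)$.

The form $\w_A$ defines an AQH structure $(g_A,\cI_A)$, and identifies its bundle $V$ with $V_0$. We fix the scale of $g_A$ by requiring the metric $q_A$ on $V_0$ to have determinant $1$ relative to $q_0$. Let $\psi_A\in\Gamma(C^0_2)$ be the trace-free part of $q_A$. If a variation $a$ of $A_0$ has component $a'$ in $C^1_1$, then
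\begin{equation}\label{var}
\dot e=P_0a',\qquad \dot\psi=c_0\,\psi(a')
\end{equation}
for a constant $c_0\ne0$. These are the components of $d_0a$ in $N$ and in $S^4H$.

Suppose that $e(A)=0$. Then $d_A\w_A=0$, so the structure is ideal with $\nabla=A$. It is nearly quaternionic by our choice of scale. Since $A$ has holonomy $\SO(3)$, the form $q_A$ is parallel only if it equals $q_0$. So the structure is strict if $\psi_A\ne0$.

\begin{proposition}\label{exist}
There is a smooth family of quaternionic connections $B_h$, defined for small $h\in\cH$, such that $B_0=A_0$ and $\psi_{B_h}=h+O(|h|^2)$.
\end{proposition}

\begin{proof}
We follow Kuranishi's method \cite{Kur}. By Lemma~\ref{lin}, the operator $\Delta=P_0^*P_0+DD^*$ on $C^1_1$ is elliptic, and $c_0\psi$ identifies its kernel with $\cH$. The map
\[
a\longmapsto P_0^*e(A_0+a)+DD^*a,\qquad a\in\Gamma(C^1_1),
\]
takes values in $(\ker\Delta)^\perp$ and has derivative $\Delta$ at $0$. By the implicit function theorem and elliptic regularity, its small zeros form a smooth family tangent to $\ker\Delta$. The two terms are orthogonal, so each zero $A=A_0+a$ satisfies $P_0^*e=0$, where $e=e(A)$. In view of \eqref{var}, it remains to prove that $e=0$.

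Apply Section~2 to the structure $(g_A,\cI_A)$, and write its connection as $\nabla=A+c$. The Bianchi identity $d_AF_A=0$ becomes
\[
d_Ae=c\wedge\w_A-\tau .
\]
Thus $c$ and $\tau$ are linear functions of $d_Ae$. Since $\tau$ does not involve $S^5H$, the component of $d_Ae$ in $\Lambda^3_0E\,S^5H$ vanishes. Furthermore $R=(\w_A+e)\times\cdot+d_Ac+c\wedge c$, and $\pi_6(\w_A\times\cdot)=0$ because $\Lambda^2V^*\otimes V$ does not contain $S^6H$. Lemma~\ref{six} gives
\[
\pi_6\bigl(d_Ac+e\times\cdot+c\wedge c\bigr)=\xi*\tau .
\]
Here all projections are those of $(g_A,\cI_A)$.

Regard $\xi$ and one factor of $c\wedge c$ as coefficients. We then have two homogeneous \emph{linear} equations for $e$, of orders one and two. As $A\to A_0$, the first operator tends to $P_1$ and the second tends to $e\mapsto\pi_6d_0c$. At $A_0$, the component of $c$ in $C^1_2$ is a non-zero multiple of $y(e)$, by Lemma~\ref{alg}(1) and Schur's lemma. So the second limit is a non-zero multiple of $P_2$. Now \eqref{est} gives $\|e\|_2\le\epsilon\|e\|_2$, and therefore $e=0$.
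\end{proof}

\section{The main result}

The scalar curvature $s$ of $g_0$ is again allowed to have any sign.

\begin{lemma}\label{near}
Consider an ideal structure close to $(g_0,\cI_0)$. If $s\ne0$, then $W=0$ and the bracket in \eqref{R} is that of $\mathfrak{so}(3)$. If $s=0$, then $\nabla$ is isomorphic to the flat connection $\nabla^0$.
\end{lemma}

\begin{proof}
By \eqref{R}, the exact form $\tr R=-d\tr\beta$ lies in $\cG$ if $n>2$, and in $\cG\oplus\Lambda^2_0E\,S^2H$ if $n=2$. On these spaces $\phi\mapsto\phi^2\wedge\Omega^{n-1}$ is positive definite. Indeed $3\w_1^2\wedge\Omega^{n-1}=\Omega^n$, and for $n=2$ the form $\phi_1$ in the proof of Lemma~\ref{alg} satisfies $\phi_1^2\wedge\Omega=8\vol$. Positivity persists when $\Omega$ is replaced by the nearby closed form $\Omega_0$. Stokes' theorem then gives $\tr R=0$, and Proposition~\ref{curv} yields
\[
|\nabla^0W|\le\epsilon|W|,\qquad|\nabla^0R|\le\epsilon|R| .
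\]

Let $s\ne0$. The holonomy of $g_0$ contains $\Sp(1)$, so $\Lambda^2_0E\,S^4H$ has no non-zero parallel section. The Poincar\'e inequality forces $W=0$. The bracket is then a Lie bracket, and by \eqref{qk} it is close to a non-zero multiple of the cross product. Its Killing form is therefore negative definite.

Let $s=0$, and let $\Pi$ be the $L^2$ projection onto $\nabla^0$-parallel sections. By the implicit function theorem, after a small $\GL(3,\R)$ gauge transformation we have $\nabla=\nabla^0+a$ with $d_0^*a=0$. Then $R=d_0a+a\wedge a$. Parallel forms are coclosed, so $\|\Pi R\|\le\epsilon\|a\|$. Also $\|R-\Pi R\|\le\epsilon\|R\|$ by the Poincar\'e inequality. Hence $\|d_0a\|\le\epsilon\|a\|$. Since $g_0$ is Ricci-flat, Bochner's formula gives $\|\nabla^0a\|=\|d_0a\|$, so $\|a-\Pi a\|\le\epsilon\|a\|$.

Finally, $a\wedge\w=-d_0\w$ is orthogonal to the parallel form $\Pi a\wedge\w^0$, and differs from it by at most $\epsilon\|a\|$. Lemma~\ref{alg}(1) gives $\|\Pi a\|\le\epsilon\|a\|$. Thus $a=0$.
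\end{proof}

Let $G$ be the automorphism group of $(g_0,\cI_0)$. A \emph{conformal equivalence} of AQH structures is a diffeomorphism that matches their bundles $\cG$.

\begin{theorem}\label{main}
Let $\{M,g_0,\cI_0\}$ be a compact quaternionic K\"ahler manifold of dimension $4n\ge8$ and scalar curvature $s$.

{\rm(1)} If $s\le0$, every sufficiently close ideal structure is conformal to a quaternionic K\"ahler one.

{\rm(2)} If $s>0$, there is a continuous family of nearly quaternionic structures $Q_h$, parametrised by a ball about $0$ in the real form $\cH$ of $H^0(Z,L^2)$, with $Q_0=(g_0,\cI_0)$ and the following properties.
\begin{enumerate}
\item[(a)] Every sufficiently close ideal structure is conformally equivalent to some $Q_h$.
\item[(b)] The conformal equivalences from $Q_h$ to $Q_{h'}$ are exactly the elements of $G$ that carry $h$ to $h'$.
\item[(c)] $Q_h$ is strict for every $h\ne0$.
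\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(1)}]
We first describe $\cH$. Let $J_i$ be the generators of $\mathfrak{sp}(1)$ on $S^4H$. The operator $\mathcal P=\sum I_i\otimes J_i$ acts as a non-zero scalar on $ES^3H\subset T^*\otimes S^4H$. By integration by parts and \eqref{qk}, $\int\langle\mathcal P\nabla^0\psi,\nabla^0\psi\rangle$ is a universal multiple of $s\|\psi\|^2$. Hence
\[
\|\nabla^0\psi\|^2=c_n\,s\,\|\psi\|^2\qquad(\psi\in\cH).
\]
We have $c_n>0$, since on $\HP^n$ the space $\cH$ is non-zero and has no non-zero parallel element. So $\cH=0$ if $s<0$, and $\cH$ consists of the parallel sections if $s=0$.

Now take a nearby ideal structure. By Lemma~\ref{near}, the space of $\nabla$-parallel symmetric bilinear forms on $V$ has dimension greater than $\dim\cH$. For $s<0$, the Killing form provides the required element. We can thus find a non-zero parallel form $k=uq+\psi$ whose trace-free part $\psi$ is $L^2$-orthogonal to $\cH$.

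Project the equation $\bn k=-b\cdot k$ to $ES^5H$. The term $uq$ contributes nothing, because neither $du$ nor $\xi$ involves $S^5H$. We obtain $\|D\psi\|\le\epsilon\|\psi\|_1$. As $D$ has injective symbol on $C^0_2$ and $\psi\perp\ker D$, it follows that $\psi=0$. So $uq$ is parallel, and after a conformal change $\nabla q=0$. Together with $\tau=0$, this gives $\xi=0$.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
Normalise $\nu=1$. For a nearby ideal structure, Lemma~\ref{near} and Proposition~\ref{curv} identify $(V,[\ ,\ ])$ with $(V_0,\times)$ by a map close to the identity. The connection $\nabla$ becomes an $\SO(3)$-connection $A$ near $A_0$ with curvature $\w$. So the structure is conformal to $(g_A,\cI_A)$ with $e(A)=0$, and we have to classify such connections.

\smallbreak\noindent\emph{A slice.} Let $\delta$ be the divergence operator of $g_0$. We use the affine form of Ebin's slice theorem \cite{Ebin}. Any metric $g$ near $g_0$ can be made to satisfy $\delta g=0$ by a diffeomorphism that depends continuously on $g$ and is the identity for $g=g_0$. Moreover, a diffeomorphism relating two such divergence-free metrics near $g_0$ is an isometry of $g_0$.

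Since $A_0$ is irreducible, any nearby connection can also be put into Coulomb gauge by a unique small gauge transformation. Lift diffeomorphisms near the identity to $V_0$ by parallel transport along short geodesics. The two operations together give a continuous map $r(A)=\Phi_A^*A$ from the quaternionic connections near $A_0$ to
\[
\cS=\{A\ \hbox{near}\ A_0:\ e(A)=0,\ \ \delta g_A=0,\ \ d_0^*(A-A_0)=0\}.
\]
Here $\Phi_A$ is a bundle automorphism that tends to the identity as $A\to A_0$. Let $\kappa(A)$ be the $L^2$ projection of $\psi_A$ to $\cH$. The map $\kappa\colon\cS\to\cH$ is $G$-equivariant.

We record that $g_0$ has only finitely many parallel quaternionic structures, since each is a simple ideal of the holonomy algebra. Thus an isometry that moves $\cI_0$ only slightly belongs to $G$.

\smallbreak\noindent\emph{The map $\kappa$ is injective.} Consider the derivative at $A_0$ of
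\[
\mathcal F(A)=\bigl(e(A),\ d_0^*(A-A_0),\ \delta g_A,\ \kappa(A)\bigr),
\]
and let $a$ lie in its kernel. By \eqref{var} and Lemma~\ref{lin}, the component of $a$ in $C^1_1=ES^3H$ is $D\chi$ for some section $\chi$ of $V_0$. The complementary summand $EH$ consists of the forms $\iota_X\w^0$, so
\[
a=d_0\chi+\iota_X\w^0
\]
for a vector field $X$. This is the infinitesimal action of a bundle automorphism covering $X$. Hence $\dot g=\mathcal L_Xg_0$, and $\delta\dot g=0$ shows that $X$ is Killing. Its flow lies in $G$, so $\iota_X\w^0=d_0\mu$ for its moment map $\mu$. Then $a$ is both exact and coexact, and so vanishes.

The first three components also have injective symbol at every covector $\zeta\ne0$. Indeed, the first gives $a=\zeta\otimes\chi+\iota_X\w^0$ by Lemma~\ref{lin}. The third then gives $\iota_{\zeta^\sharp}(\zeta\odot X^\flat)=0$, so $X=0$. The second gives $\chi=0$.

By the Schauder estimates, the derivative of
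\[
\mathcal F\colon C^{2,\alpha}\to C^{1,\alpha}\times C^{1,\alpha}\times C^{0,\alpha}\times\cH
\]
is bounded below. So $\mathcal F$ is injective near $A_0$, and $\kappa$ is injective on $\cS$.

\smallbreak\noindent\emph{The image of $\kappa$ contains a ball.} For the connections of Proposition~\ref{exist}, the map $h\mapsto\kappa(r(B_h))$ is continuous and equals $h+o(|h|)$. By Brouwer's theorem, the image of a small closed ball contains a ball about $0$. On the latter, $A_h=\kappa^{-1}(h)$ is defined, and it is continuous by compactness. Let $Q_h$ be the structure of $A_h$.

Property (a) follows by applying $r$. Property (c) holds because $h\ne0$ implies $\psi_{A_h}\ne0$.

\smallbreak\noindent\emph{Equivalences.} By equivariance, $\varphi\in G$ carries $Q_h$ to $Q_{\varphi h}$. Conversely, a conformal equivalence $\varphi$ from $Q_h$ to $Q_{h'}$ respects $\w$ and $\nabla$. It therefore respects the bracket, its Killing form, and the normalised metrics $g_A$. By the slice theorem it is an isometry of $g_0$. It moves $\cI_0$ only slightly, so it lies in $G$.

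Now $A_{\varphi h}$ and $A_{h'}$ differ by a gauge transformation. This is small, since it relates two curvature forms close to $\w^0$. Both connections are in Coulomb gauge, so they coincide and $\varphi h=h'$. This proves (b).
\end{proof}

For a Wolf space, the Borel--Weil theorem identifies $\cH\otimes\C$ with the irreducible module whose highest weight is twice the highest root. For $\HP^2$, $\mathrm{Gr}_2(\C^4)$ and $G_2/\SO(4)$ its dimension is $126$, $84$ and $77$. These 8-manifolds thus carry at least $105$, $69$ and $63$ moduli respectively.

\begin{corollary}
For every $n\ge2$, the space $\HP^n$ carries a family of strict nearly quaternionic structures with
\[
\binom{2n+5}{4}-(n+1)(2n+3)
\]
moduli. They have positive sectional curvature, and a generic one has finite automorphism group.
\end{corollary}

\begin{proof}
Here $G=\Sp(n+1)/\mathbb Z_2$ and $\cH\otimes\C=S^4\C^{2n+2}$. A generic element of $\cH$ defines a smooth quartic hypersurface in $\mathbb{CP}^{2n+1}$, so its stabiliser is finite \cite{MM}. Positivity of the curvature is an open condition.
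\end{proof}

\smallbreak\noindent{\it Remarks. 1.} The horizontal distribution of a quaternionic connection is an $\SO(3)$-invariant quaternionic contact structure, in the sense of Biquard \cite{Biquard}, on the frame bundle of $V_0$. This is the link with \cite{Duchemin}. For $n=1$, the formula in the corollary returns Duchemin's 25 parameters.

{\it2.} The recent preprint \cite{OAI} asserts that every compact quaternionic K\"ahler manifold with $s>0$ is a Wolf space. We have not used this. Granting it, a compact quaternionic K\"ahler structure is a limit of strict ideal structures if and only if $s>0$.

{\it3.} The structures $Q_h$ all have $W=0$, whereas that of Theorem~\ref{su3} has $W\ne0$. For suppose that $W=0$ on $\SU(3)$. By $\SO(3)$-invariance, the bracket would be a multiple of the cross product. A non-zero multiple would make a multiple of $q$ parallel, contrary to strictness. A zero bracket would make $\nabla$ flat, and so produce a symplectic form on $\SU(3)$, contrary to $b_2=0$.

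{\it4.} Theorem~\ref{main} concerns a neighbourhood of a quaternionic K\"ahler structure. We have not classified compact ideal structures far from these, nor decided whether $\SU(3)$ is essentially the only example with $W\ne0$.

\begin{thebibliography}{99}
\bibitem{Baston} R.~J. Baston, \emph{Quaternionic complexes}, J. Geom. Phys. 8 (1992), 29--52.
\bibitem{Biquard} O. Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque 265 (2000).
\bibitem{CM} S.~G. Chiossi, \'O. Maci\'a, \emph{$\SO(3)$-structures on $8$-manifolds}, arXiv:1105.1746.
\bibitem{CMS} D. Conti, T.~B. Madsen, S. Salamon, \emph{Quaternionic geometry in dimension eight}, arXiv:1610.04833.
\bibitem{Duchemin} D. Duchemin, \emph{Quaternionic contact structures in dimension $7$}, Ann. Inst. Fourier 56 (2006), 851--885.
\bibitem{Ebin} D.~G. Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. 15 (1970), 11--40.
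\bibitem{GL} K. Galicki, H.~B. Lawson, \emph{Quaternionic reduction and quaternionic orbifolds}, Math. Ann. 282 (1988), 1--21.
\bibitem{Horan} R. Horan, \emph{A rigidity theorem for quaternionic-K\"ahler manifolds}, Differential Geom. Appl. 6 (1996), 189--196.
\bibitem{Kur} M. Kuranishi, \emph{On the locally complete families of complex analytic structures}, Ann. of Math. 75 (1962), 536--577.
\bibitem{LeBrun} C. LeBrun, \emph{A rigidity theorem for quaternionic-K\"ahler manifolds}, Proc. Amer. Math. Soc. 103 (1988), 1205--1208.
\bibitem{Macia} \'O. Maci\'a, \emph{A nearly quaternionic structure on $\SU(3)$}, J. Geom. Phys. 60 (2010), 791--798.
\bibitem{MS} \'O. Maci\'a, A. Swann, \emph{Twist geometry of the c-map}, Comm. Math. Phys. 336 (2015), 1329--1357.
\bibitem{CS} F. Mart\'in Cabrera, A. Swann, \emph{The intrinsic torsion of almost quaternion-Hermitian manifolds}, Ann. Inst. Fourier 58 (2008), 1455--1497.
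\bibitem{MM} H. Matsumura, P. Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. 3 (1964), 347--361.
\bibitem{OAI} OpenAI, \emph{Contact Fano manifolds and the LeBrun--Salamon conjecture}, preprint (2026).
\bibitem{Sal82} S. Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math. 67 (1982), 143--171.
\bibitem{Sal86} S. Salamon, \emph{Differential geometry of quaternionic manifolds}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 31--55.
\bibitem{Sal01} S. Salamon, \emph{Almost parallel structures}, Contemp. Math. 288 (2001), 162--181.
\bibitem{Swann} A. Swann, \emph{Aspects symplectiques de la g\'eom\'etrie quaternionique}, C. R. Acad. Sci. Paris 308 (1989), 225--228.
\end{thebibliography}

\end{document}
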